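\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Op}{\mathbf{Op}_+}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Ho}{\mathrm{Ho}\,}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mk}{\mathbf{k}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cro}{\mathrm{cr}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
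\newcommand{\pto}{\rightharpoonup}

\begin{document}

\title[Shuffle operads, symmetries and formality]{Shuffle operads, symmetries and formality of chain operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over any commutative ring, the symmetric group actions on the chain operad of little $n$-discs, $2\leq n\leq\infty$, are determined up to homotopy by its shuffle compositions. Up to homotopy, every augmented morphism of shuffle operads from it to a unitary operad comes from a unique morphism of symmetric operads. As a consequence, forgetting the symmetries does not restore formality: in characteristic $p$, and for finite $n$, the underlying shuffle operad is formal in arities $\leq r$ if and only if $r\leq (n-1)(p-1)+2$. The proof rests on a comparison theorem for the homology of polynomial functors, which also gives a complex for $\Gamma$-homology in which no symmetric group occurs.
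\end{abstract}

\maketitle

\section{Introduction}

The formality of the little $n$-discs operad $E_n$, due to Tamarkin \cite{T} for $n=2$ and to Kontsevich \cite{K} in general (see \cite{LV}), is a theorem in characteristic zero. Guill\'en Santos, Navarro, Pascual and Roig showed that it descends to $\mathbb Q$ (\cite{GNPR1}). By means of acyclic models, they also showed that singular and oriented cubical chains give weakly equivalent operads already over $\mathbb Z$ (\cite{GNPR2}). It is then natural to ask what remains of formality over the integers, where Beilinson had expected it to hold (see the introduction of \cite{CH}).

Cirici and Horel observed in \cite{CH} that it fails in characteristic $p$, for a reason in which compositions play no part. The group $\Sigma_p$ acts freely on $E_n(p)$, so the chains of this one space are not equivariantly quasi-isomorphic to their homology. Boavida de Brito and Horel \cite{BH} proved that the operad is formal in arities $<p$, so this is the first obstruction. One may therefore suspect that the failure is caused by the symmetric groups alone, and that it disappears once they are forgotten.

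There are two usual ways of forgetting them. The \emph{planar} operad retains only the compositions along intervals of inputs. The \emph{shuffle} operad of Dotsenko and Khoroshkin \cite{DK} retains all the compositions, but no group action. It is the setting of operadic Gr\"obner bases, in which Koszul resolutions are cofibrant over any ring. For the planar operad, Salvatore \cite{S} proved that $E_2$ is not formal over $\mathbb F_2$. Marino and Salvatore \cite{MS} proved that $E_3$ is not multiplicatively formal over $\mathbb F_2$, and Moriya \cite{Mo} that the map $E_1\to E_2$ is not formal over $\mathbb F_3$. We have not found in the literature a proof that either version of $E_n$ is non-formal for an odd prime or for $n\geq 4$.

Our main result says that passing to the shuffle operad of $E_n$ loses nothing at all. An operad is \emph{unitary} if it is the ground ring in arities $0$ and $1$. The functor $U$ forgets the symmetric group actions and the arity $0$, and keeps only the resulting augmentation to the commutative operad $\Com$.

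\begin{thmA}
Let $R$ be a commutative ring and $2\leq n\leq\infty$. Let $P$ be a unitary dg operad over $R$ with the homology of $E_n$, for instance $C_*(E_n;R)$ or $H_*(E_n;R)$. For every unitary dg operad $P'$, the functor $U$ induces a bijection between the morphisms $P\to P'$ in the homotopy category of unitary operads and the morphisms $UP\to UP'$ in the homotopy category of augmented shuffle operads.
\end{thmA}

This is corollary \ref{bijection}. In particular, two unitary operads with the homology of $E_n$ are weakly equivalent as soon as their shuffle operads are. The mechanism is simple to describe. In a shuffle operad the inputs are ordered, and a composite input takes the place of its smallest member. Multiplying each input by a unit placed in front of all of them, we can put the inputs in any order we please. Theorem A asserts that this recovers the symmetries with all their higher coherences.

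We give two applications. First, the case $n=\infty$ shows that the Koszul resolution of $\Com$, regarded as a shuffle operad, generates an $E_\infty$-operad once a unit is adjoined. It also shows that the resolutions of the symmetric groups can be deleted from Robinson's complex \cite{Ro} for $\Gamma$-homology.

The second application settles the formality of the shuffle operad of little discs, for all dimensions and all primes, with the exact arity in which it first fails.

\begin{thmB}
Let $2\leq n<\infty$ and let $\mk$ be a field of characteristic $p>0$. The shuffle operad $UC_*(E_n;\mk)$ is formal in arities $\leq r$ if and only if
$$r\leq (n-1)(p-1)+2 .$$
Over a non-zero commutative ring $R$, the shuffle operad $UC_*(E_n;R)$ is formal if and only if $R$ contains $\mathbb Q$.
\end{thmB}

The main tool is theorem \ref{comparison}. It says that $\Tor$ groups of polynomial functors on finite pointed sets can be computed on the subcategory of ordered partial surjections, which has no non-trivial automorphisms. This is a pointed variant of a category studied by Sam and Snowden \cite{SS}. The proof is a doubling argument, in the spirit of the contractibility of the Ran space (\cite{BD}). The closest precedents of theorem A that we know recover the unit of $E_n$ from its non-unitary \emph{symmetric} operad (\cite[\S 5.4]{Lu}, \cite{HKK}). In theorem B, the final contradiction is the one of \cite{CH}, and the positive half uses the automorphisms constructed in \cite{BH}.

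The paper is organized as follows. Section 2 fixes the notation for operads and describes the left adjoint of $U$. Section 3 contains the comparison theorem for polynomial functors. In section 4 we prove theorem A for a class of operads that we call tame. Section 5 deals with $E_\infty$-operads and $\Gamma$-homology, and section 6 with theorem B.

We do not decide the formality of the planar operad, nor the related degeneration of Vassiliev's spectral sequence. Planar formality is weaker than shuffle formality, and our obstruction vanishes on the planar operad (see remark \ref{planar}).

\section{The operadic background}

Throughout, $R$ is a non-zero commutative ring, complexes are chain complexes of $R$-modules in non-negative degrees, and $[k]=\{1,\dots,k\}$. Weak equivalences are the morphisms that are quasi-isomorphisms in each arity, and $\mathrm{Ho}$ denotes the localization with respect to them.

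\subsection{Unitary operads}

\subsubsection{} An \emph{operad} $P$ consists of complexes $P(I)$, indexed by the non-empty finite sets and functorial in bijections, with $P(I)=R$ if $|I|=1$, together with associative and unital compositions
$$\circ_J:P(I/J)\otimes P(J)\longrightarrow P(I),\qquad \emptyset\neq J\subset I .$$
We write $P(k)$ for $P([k])$. The operad $\Com$ is $R$ in each arity.

\subsubsection{} A \emph{unitary operad} is an operad together with an extension of its structure to the empty set, such that $P(\emptyset)=R$ (see \cite{F3}). We denote their category by $\Op$. Composition with $1\in P(\emptyset)$ gives a \emph{restriction} $a^*:P(I)\to P(A)$ for each injection $a:A\to I$. We write it $x\mapsto x|_A$ if $a$ is an inclusion. The restrictions to subsets with at most one element are all the same map $\varepsilon:P(I)\to R$, and $\varepsilon:P\to\Com$ is a morphism of operads. For $A\subset I$ we have
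\begin{equation}\label{restr}
(x\circ_Jy)|_A=
\begin{cases}
x|_{A/(A\cap J)}\circ_{A\cap J}y|_{A\cap J}&\text{if }A\cap J\neq\emptyset,\\
\varepsilon(y)\,x|_A&\text{if }A\cap J=\emptyset .
\end{cases}
\end{equation}

\subsubsection{}\label{En} For $2\leq n<\infty$ we take as $E_n$ the Fulton--MacPherson operad (see \cite{LV}). It is a point in arities $0$ and $1$, and $E_n(k)$ is a compact manifold with corners on which $\Sigma_k$ acts freely. Its normalized singular chains form a unitary operad $C_*(E_n;R)$.

By \cite{Co}, the homology $e_n=H_*(E_n;R)$ is the Poisson operad, generated by a product of degree $0$ and a bracket of degree $n-1$. The bracket generates a suboperad $\Lie_n$, and $\Lie_n(k)$ is a free $R$-module concentrated in degree $(n-1)(k-1)$. As a right $\Lie_n$-module, $e_n=\Com\circ\Lie_n$. Thus $e_n$ is $R$-free and lives in the degrees $w(n-1)$, where the \emph{weight} $w$ is the number of brackets. We put $e_\infty=\Com$.

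\subsection{Shuffle operads}

\subsubsection{} A \emph{shuffle operad} (\cite{DK}) is defined like an operad, except that the sets $I$ are totally ordered and only the order-preserving bijections act. There is a composition $\circ_J$ for every non-empty $J\subset I$, and $I/J$ is ordered by identifying it with $(I\setminus J)\cup\{\min J\}$. Keeping only the intervals $J$ gives a planar operad.

We denote by $\Sh$ the category of shuffle operads, and by $\Sh_+$ that of \emph{augmented} shuffle operads, which come with a morphism $\varepsilon$ to $\Com$. There is a forgetful functor
$$U:\Op\longrightarrow\Sh_+ .$$

\subsubsection{} Let $V=(V(k))_{k\geq2}$ be a sequence of graded modules. The free shuffle operad $\Fr(V)$ is, in arity $I$, a sum over the rooted trees with set of leaves $I$. The inputs of each vertex are ordered by their smallest leaves, and a vertex with $k$ inputs is decorated by $V(k)$. The same trees describe the free operad on a sequence with $\Sigma_k$-actions, so forgetting the actions commutes with $\Fr$.

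\subsection{Resolutions}

\subsubsection{}\label{resol} A shuffle operad $Y$ is \emph{quasi-free} if its underlying graded operad is $\Fr(V)$, with each $V(k)$ a free graded $R$-module. We use the following standard facts, which express that these operads are cofibrant.

Every shuffle operad receives a functorial surjective weak equivalence from a quasi-free one, called a \emph{resolution}. A morphism with quasi-free source lifts along any surjective weak equivalence. A morphism of $\Ho\Sh$ with quasi-free source is represented by a morphism of $\Sh$.

The quotient $QY(k)$ of $Y(k)$ by the decomposable elements is a complex with underlying graded module $V(k)$.

\begin{lemma}\label{indec}
A morphism of quasi-free shuffle operads $Y\to Y'$ is a weak equivalence if and only if $QY(k)\to QY'(k)$ is a quasi-isomorphism for all $k\geq2$.
\end{lemma}

\begin{proof}
Filter $Y(k)$ by the number of vertices. The filtration is finite and its first quotient is $QY(k)$. The other quotients are sums of tensor products of the complexes of free modules $QY(l)$, $l<k$. Both implications follow by induction on $k$ and the five lemma.
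\end{proof}

\subsection{The unitary envelope}

\subsubsection{}\label{envelope} Let $V$ be a sequence of free graded modules, with linear forms $\varepsilon:V(k)\to R$ that vanish in positive degrees. For $|A|\geq2$ put
$$V^+(A)=\bigoplus_kV(k)\otimes R\,\Inj(A,[k]),$$
where $\Inj$ denotes the set of injections. The free operad $\Fr(V^+)$ has a unique unitary structure such that $b^*(v\otimes a)=v\otimes ab$ and $\varepsilon(v\otimes a)=\varepsilon(v)$. On trees it is given by \eqref{restr} (see \cite[\S A.4]{F3}). A morphism of graded unitary operads $\Fr(V^+)\to P$ is the same as a family of maps $V(k)\to P(k)$ that preserve $\varepsilon$.

We call a unitary operad $X$ \emph{quasi-free on $V$} if its underlying graded unitary operad is $\Fr(V^+)$. In that case $UX$ is a quasi-free shuffle operad, with generators $V^+$. Adjoining generators degree by degree, one obtains for every unitary operad $P$ a surjective weak equivalence $X\to P$ with $X$ quasi-free.

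\subsubsection{} The functor $U$ preserves limits and filtered colimits, so it has a left adjoint $L$, the \emph{unitary envelope}. Let $Y=(\Fr(V),\partial)$ be a quasi-free augmented shuffle operad. By \ref{envelope}, $LY$ is quasi-free on $V$:
$$LY=\Fr(V^+),\qquad \partial(v\otimes a)=a^*(\partial v),$$
where $v$ is identified with $v\otimes\id$.

\section{A comparison theorem for polynomial functors}

\subsection{Ordered partial surjections}

\subsubsection{} Let $\Gamma$ be the category of finite sets and partially defined maps $f:I\pto J$. It is equivalent to the category of finite pointed sets.

Let $\Or$ be the category whose objects are the finite totally ordered sets, and whose morphisms are the surjective partial maps $f:I\pto J$ such that $j\mapsto\min f^{-1}(j)$ is increasing. Forgetting the order is a functor $\Or\to\Gamma$. Concatenation $I\sqcup J$, with $I$ placed before $J$, is a functor $\Or\times\Or\to\Or$.

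For $J\subset I$ we denote by $p_J:I\pto J$ the identity of $J$, and by $q_J:I\to I/J$ the quotient map (for $J\neq\emptyset$). Both are morphisms of $\Or$.

\subsubsection{} A \emph{right module} over one of these categories is a contravariant functor to $R$-modules, and a \emph{left module} is a covariant one. We regard $\Gamma$-modules as $\Or$-modules by restriction. The \emph{cross effects} of a right $\Or$-module $E$ are
$$\cro_IE=E(I)\Big/\sum_{J\subsetneq I}p_J^*E(J),\qquad \cro_kE=\cro_{[k]}E .$$

Suppose that $E$ is a $\Gamma$-module, and let $\iota_K:I\pto I$ be the partial identity defined on $K\subset I$. The commuting idempotents $\iota_K^*$ give a decomposition
$$E(I)\cong\bigoplus_{J\subset I}\cro_JE,$$
in which $\iota_K^*$ is the projection onto the summands with $J\subset K$ (see \cite{P}). In particular, cross effects are exact functors of $\Gamma$-modules. We say that $E$ is \emph{polynomial} if $\cro_kE=0$ for all large $k$.

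\subsubsection{}\label{homcat} Let $E$ be a right module over a small category $\C$. We denote by $H_*(\C;E)$ the homology of the complex $\bigoplus_{c_0\to\dots\to c_m}E(c_m)$.

A functor $\Phi:\C\to\C'$ and a natural map $\theta:E\to E'\Phi$ induce a map $(\Phi,\theta)_*$ in homology, which is additive in $\theta$. A natural transformation gives a chain homotopy in the usual way. In particular, for $\Phi:\C\to\C$ and $\eta:\Phi\Rightarrow\id$ we have
\begin{equation}\label{homotopy}
(\Phi,\eta^*)_*=\id\quad\text{on }H_*(\C;E).
\end{equation}

\subsection{The comparison theorem}

\begin{lemma}\label{swindle}
Let $E$ be a polynomial right $\Gamma$-module. Then $H_*(\Or;E)$ is concentrated in degree $0$, and the restrictions $E(I)\to E(\emptyset)$ induce an isomorphism $H_0(\Or;E)\cong E(\emptyset)$.
\end{lemma}

\begin{proof}
The module $E$ is the sum of the constant module $E(\emptyset)$ and of a module that vanishes on $\emptyset$. The statement holds for constant modules, since $\emptyset$ is a terminal object of $\Or$. So we may assume that $E(\emptyset)=0$, and we have to prove that $H_*(\Or;E)=0$.

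Choose $N\geq1$ such that $\cro_kE=0$ for $k\geq N$. Let $\Phi(I)=I\sqcup\dots\sqcup I$ be the concatenation of $N$ copies of $I$. For $K\subset[N]$, let $\nabla_K:\Phi(I)\pto I$ be the identity on the copies indexed by $K$, and undefined on the others.

If $K\neq\emptyset$, the minima of the fibres of $\nabla_K$ all lie in the copy $\min K$. Hence $\nabla_K$ is a natural transformation $\Phi\Rightarrow\id$ in $\Or$, and $(\Phi,\nabla_K^*)_*=\id$ by \eqref{homotopy}. The map $\nabla_\emptyset^*$ factors through $E(\emptyset)$, so it is zero.

Now $\nabla_K^*=\iota_{K\times I}^*\nabla_{[N]}^*$. The operator $\sum_K(-1)^{N-|K|}\iota_{K\times I}^*$ projects $E(\Phi I)$ onto the sum of the $\cro_JE$ such that $J$ meets all the $N$ copies. These cross effects vanish. Therefore $\sum_{K\neq\emptyset}(-1)^{|K|}\nabla_K^*=0$, and in homology we obtain
$$0=\sum_{K\neq\emptyset}(-1)^{|K|}\,\id=-\id .\qedhere$$
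\end{proof}

\begin{theorem}\label{comparison}
Let $E$ be a polynomial right $\Gamma$-module and $F$ any left $\Gamma$-module. The natural map
$$\Tor_*^{\Or}(E,F)\longrightarrow\Tor_*^{\Gamma}(E,F)$$
is an isomorphism.
\end{theorem}

\begin{proof}
We can resolve $F$ by sums of representable modules, so it is enough to treat $F=R\,\Gamma(S,-)$. The right-hand side is then $E(S)$, in degree $0$. The left-hand side is $H_*(\C_S;E)$, where $\C_S$ is the category of pairs $(I,a)$, with $I$ an object of $\Or$ and $a:S\pto I$ any partial map. The comparison map $c:H_0(\C_S;E)\to E(S)$ is induced by the maps $a^*$.

Choose an order on $S$. The object $(S,\id)$ shows that $c$ is surjective. Let $\pi:\C_S\to\Or$ be the forgetful functor, and let $\sigma:\Or\to\C_S$ send $I$ to $I\sqcup S$ with the inclusion of $S$. Consider
$$\nabla=(\id,a):I\sqcup S\pto I .$$
The minimum of the fibre of $\nabla$ over $i$ is $i$ itself, so $\nabla$ is a morphism of $\Or$, \emph{whatever the map $a$ is}. It defines a natural transformation $\sigma\pi\Rightarrow\id$. By \eqref{homotopy}, the identity of $H_*(\C_S;E)$ factors as
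$$H_*(\C_S;E)\xrightarrow{\ (\pi,\nabla^*)_*\ }H_*\bigl(\Or;E(-\sqcup S)\bigr)\xrightarrow{\ (\sigma,\id)_*\ }H_*(\C_S;E).$$

The $\Gamma$-module $E(-\sqcup S)$ is polynomial. By lemma \ref{swindle} the middle term is $E(S)$, in degree $0$, and under this identification the first map is $c$. Hence $H_m(\C_S;E)=0$ for $m>0$, and $c$ is injective.
\end{proof}

\section{Recovering the symmetries}

By lemma \ref{indec}, to study the unitary envelope it is enough to understand its indecomposables. In this section we write them as a tensor product over $\Or$, and then apply theorem \ref{comparison}.

\subsection{The module of differentials}

\subsubsection{} Let $Y$ be an augmented shuffle operad and $M$ a graded right $\Or$-module. A \emph{derivation} $D:Y\to M$ is a family of linear maps $Y(I)\to M(I)$, natural in order-preserving bijections and zero in arity one, such that
\begin{equation}\label{leibniz}
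D(x\circ_Jy)=\varepsilon(y)\,q_J^*D(x)+\varepsilon(x)\,p_J^*D(y).
\end{equation}
There are no signs, because $\varepsilon$ vanishes in positive degrees.

If $Y=\Fr(V)$, a derivation may be prescribed freely on $V$. Its value on a tree with vertices $s$ decorated by $v_s$ is
\begin{equation}\label{tree}
\sum_s\Bigl(\prod_{s'\neq s}\varepsilon(v_{s'})\Bigr)f_s^*D(v_s),
\end{equation}
where the partial map $f_s$ sends each leaf above $s$ to the input of $s$ that lies below it. So, for a quasi-free $Y$, the universal derivation takes values in the free module
$$\Omega_Y=\bigoplus_{k\geq2}V(k)\otimes R\,\Or(-,[k]),\qquad D(v)=v\otimes\id .$$
We give $\Omega_Y$ the unique $\Or$-linear differential for which $D$ is a chain map. The complex $\Omega_Y$ is functorial in $Y$.

\subsubsection{} For $|A|\geq2$, let $F_A$ be the left $\Gamma$-module $F_A(I)=R\,\Inj(A,I)$. A partial map $f$ sends $a$ to $fa$ if this is an everywhere defined injection, and to $0$ otherwise. Note that $F_A(I)=0$ if $|I|\leq1$.

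\begin{lemma}\label{omega}
Let $Y$ be a quasi-free augmented shuffle operad.
\begin{itemize}
\item[(1)] There is a natural isomorphism of complexes $\Omega_Y\otimes_\Or F_A\cong Q(LY)(A)$, which sends $D(y)\otimes a$ to the class of $a^*y$.
\item[(2)] A weak equivalence $Y\to Y'$ of quasi-free augmented shuffle operads induces a homotopy equivalence $\Omega_Y\to\Omega_{Y'}$ and a weak equivalence $LY\to LY'$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Both sides are $V^+(A)$ as graded modules, and the formula holds on generators. Let $x,y$ have arity at least $2$, and regard $A$ as a subset of $I$ through $a$. By \eqref{restr}, the class of $(x\circ_Jy)|_A$ in the indecomposables is
\begin{itemize}
\item that of $\varepsilon(y)(q_Ja)^*x$, if $|A\cap J|\leq1$;
\item that of $\varepsilon(x)(p_Ja)^*y$, if $A\subset J$;
\item zero, in the remaining cases.
\end{itemize}
The first two conditions say that $q_Ja$, respectively $p_Ja$, is an everywhere defined injection. This agrees with \eqref{leibniz}, so the formula holds for all $y$ by induction. It follows that the isomorphism commutes with the differentials.

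(2) Filter $\Omega_Y$ by the arity $k$ of the generators. The filtration is finite on each $I$, with quotients $QY(k)\otimes R\,\Or(I,[k])$. By lemma \ref{indec}, $\Omega_Y\to\Omega_{Y'}$ is a quasi-isomorphism. As both are bounded below complexes of free modules, it is a homotopy equivalence. The last assertion follows from (1) and lemma \ref{indec}.
\end{proof}

\begin{lemma}\label{gamma}
Let $X$ be a quasi-free unitary operad. Then $\Omega_{UX}$ is the restriction of a complex $\Omega_X$ of projective right $\Gamma$-modules, and $D:X\to\Omega_X$ commutes with restrictions. The map $D(x)\otimes a\mapsto a^*x$ induces an isomorphism of complexes $\Omega_X\otimes_\Gamma F_A\cong QX(A)$.
\end{lemma}

\begin{proof}
Let $G_k$ be the quotient of $R\,\Gamma(-,[k])$ by the span of the partial maps whose image has at most one element. For a right $\Gamma$-module $M$, the module $\Hom(G_k,M)$ consists of the elements of $M([k])$ that restrict to zero on every singleton. It is the sum of the $\cro_JM$ with $J\subset[k]$ and $|J|\geq2$. This is an exact functor of $M$, so $G_k$ is projective.

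Let $X$ be quasi-free on $W$, and put $\Omega_X=\bigoplus_kW(k)\otimes G_k$. A partial map $I\pto[k]$ whose image has $m$ elements factors uniquely as a morphism $I\pto[m]$ of $\Or$ followed by an injection $[m]\to[k]$. Hence, as graded $\Or$-modules,
$$\Omega_X=\bigoplus_{m\geq2}W^+([m])\otimes R\,\Or(-,[m])=\Omega_{UX}.$$

The derivation $D$ sends a generator $w\otimes a$ to $w\otimes a\in W(k)\otimes G_k$. So on generators it commutes with bijections and restrictions. This includes the restrictions to sets with at most one element, where both sides vanish. Formulas \eqref{restr} and \eqref{leibniz} show that the property passes to composites.

In particular, $D(\partial w)$ restricts to zero on singletons for $w\in W(k)$. Thus $w\otimes\id\mapsto D(\partial w)$ defines a $\Gamma$-linear endomorphism of $\Omega_X$. It sends $D(a^*w)$ to $D(\partial a^*w)$, so it is the differential of $\Omega_{UX}$.

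Finally $G_k\otimes_\Gamma F_A=F_A([k])$, because $F_A$ vanishes on singletons. So $\Omega_X\otimes_\Gamma F_A=W^+(A)$, and the computation in lemma \ref{omega}(1) identifies the differentials.
\end{proof}

\subsection{Tame operads}

\subsubsection{}\label{cone} Let $T(I)$ be the free module on the non-empty subsets $J\subset I$, whose basis elements we write $\langle J\rangle$. Taking preimages, with $\langle\emptyset\rangle=0$, makes $T$ a right $\Gamma$-module. It is projective, being a direct summand of $R\,\Gamma(-,[1])$, and as an $\Or$-module it is the free module $R\,\Or(-,[1])$. The formula
$$y\longmapsto\varepsilon(y)\Bigl(\langle I\rangle-\sum_{i\in I}\langle\{i\}\rangle\Bigr),\qquad y\in Y(I),$$
satisfies \eqref{leibniz}. So it defines a chain map $\delta:\Omega_Y\to T$. Let $C_Y$ be its cone, with $T$ in degree $0$.

If $Y=UX$, with $X$ a quasi-free unitary operad, this derivation commutes with restrictions. Then $\delta$ is $\Gamma$-linear, and the cone is a complex $C_X$ of modules that are projective both over $\Gamma$ and over $\Or$.

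\begin{definition}
A unitary operad $P$ is \emph{tame} if, for a resolution $Y\to UP$ and for each $d$, we have $H_d(\cro_kC_Y)=0$ for all large $k$.
\end{definition}

By lemma \ref{omega}(2), the condition does not depend on the resolution.

\begin{proposition}\label{tame}
Let $P$ be a unitary operad whose homology is isomorphic to $e_n$ as a unitary operad, $2\leq n\leq\infty$, and let $Y\to UP$ be a resolution. Then $H_d(\cro_kC_Y)=0$ for $k\geq2$ and $d<(n-1)(k-1)$. In particular, $P$ is tame.
\end{proposition}

\begin{proof}
We use the composition product of \cite{DK},
$$(M\circ N)(I)=\bigoplus_\pi M(\pi)\otimes\bigotimes_{J\in\pi}N(J),$$
where $\pi$ runs over the partitions of $I$, with blocks ordered by their minima. Its unit is $\one$, which is $R$ in arity one. The product involves no coinvariants, so it preserves quasi-isomorphisms of $R$-free complexes in each variable. We write $B(M,Y,N)$ for the simplicial two-sided bar construction of a right module $M$ and a left module $N$.

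Cutting the trees at the root shows that the part $\overline Y$ of arity $\geq2$ is, as a graded right $Y$-module, the free module $V\circ Y$. On the other hand, $\cro_I\Omega_Y$ is spanned by the $v\otimes f$ with $f$ everywhere defined, and only the term of the root in \eqref{tree} survives in it. Hence
$$\cro\,\Omega_Y=\overline Y\circ_Y\Com,\qquad \cro\,T=\Com=Y\circ_Y\Com,$$
and $\cro\,\delta$ is induced by the inclusion $\overline Y\subset Y$. So $\cro\,C_Y=N\circ_Y\Com$, where $N$ is the cone of this inclusion.

The right module $N$ is quasi-isomorphic to $\one$. Filtered by the arity of its generators, it has free dg modules as quotients. Therefore
$$\cro\,C_Y\simeq B(N,Y,\Com)\simeq B(\one,Y,\Com).$$

Since $H_*(Y)=e_n$ is $R$-free, the spectral sequence of this simplicial complex has $B(\one,e_n,\Com)$ as its first page. If $n=\infty$, that is acyclic in arities $\geq2$, and we are done.

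Let $n<\infty$. By \ref{En}, $e_n$ is a free right $\Lie_n$-module and $e_n\circ_{\Lie_n}\one=\Com$. So $B(e_n,\Lie_n,\one)$ is a simplicial resolution of $\Com$ by free left $e_n$-modules. The two directions of the resulting bisimplicial object give
$$B(\one,e_n,\Com)\simeq B\bigl(\one,e_n,B(e_n,\Lie_n,\one)\bigr)\simeq B(\one,\Lie_n,\one).$$
In arity $k$, the last object lies in internal degree $(n-1)(k-1)$. So it has no homology in smaller total degrees.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $P$ be a tame unitary operad, and let $Y\to UP$ be a weak equivalence of augmented shuffle operads with $Y$ quasi-free. Then the adjoint morphism $LY\to P$ is a weak equivalence.
\end{theorem}

\begin{proof}
Take a surjective weak equivalence $X\to P$ with $X$ a quasi-free unitary operad, and lift the given morphism to a weak equivalence $Y\to UX$. By lemma \ref{omega}(2), $LY\to LUX$ is a weak equivalence. It remains to see that the counit $LUX\to X$ is one.

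By lemma \ref{indec}, it suffices to check this on indecomposables. By lemmas \ref{omega}(1) and \ref{gamma}, the map induced on them in arity $A$ is the projection
$$\Omega_X\otimes_\Or F_A\longrightarrow\Omega_X\otimes_\Gamma F_A .$$
Both $T\otimes_\Or F_A$ and $T\otimes_\Gamma F_A$ vanish, since $F_A([1])=0$. So, up to a shift, this projection is
$$C_X\otimes_\Or F_A\longrightarrow C_X\otimes_\Gamma F_A .$$

By \ref{cone}, $C_X$ is a bounded below complex of projective modules over both categories. Hence the last map is the abutment of a morphism of first quadrant spectral sequences
$$\Tor_i^\Or\bigl(H_j(C_X),F_A\bigr)\longrightarrow\Tor_i^\Gamma\bigl(H_j(C_X),F_A\bigr).$$
Cross effects of $\Gamma$-modules are exact, so tameness says that each $H_j(C_X)$ is polynomial. By theorem \ref{comparison}, this morphism is an isomorphism.
\end{proof}

\begin{corollary}\label{bijection}
Let $P$ be a tame unitary operad, for instance one with homology $e_n$, $2\leq n\leq\infty$. For every unitary operad $P'$, the map
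$$U:\Hom_{\Ho\Op}(P,P')\longrightarrow\Hom_{\Ho\Sh_+}(UP,UP')$$
is bijective.
\end{corollary}

\begin{proof}
The functor $U$ preserves weak equivalences. By lemma \ref{omega}(2), $L$ preserves those between quasi-free objects, and there are functorial resolutions. So the adjunction descends to the localized categories (\cite[\S44]{DHKS}). Its counit at $P$ is an isomorphism by theorem \ref{main}.
\end{proof}

\begin{corollary}\label{descent}
Let $P$ and $P'$ be unitary operads with homology $e_n$, $2\leq n\leq\infty$. They are weakly equivalent as unitary operads if and only if $UP$ and $UP'$ are weakly equivalent in $\Sh$. In particular, $P$ is formal if and only if its shuffle operad is formal.
\end{corollary}

\begin{proof}
Suppose that $UP$ and $UP'$ are weakly equivalent. By \ref{resol} there are weak equivalences $UP\leftarrow Y\to UP'$ with $Y$ quasi-free.

The two augmentations of $Y$ induce isomorphisms $H_0(Y)\cong\Com$. So they differ by an automorphism of $\Com$, which multiplies arity $k$ by $\lambda^{k-1}$ for a unit $\lambda$. The same formula defines an automorphism of any shuffle operad, so after rescaling we may assume that the augmentations agree. Theorem \ref{main} then gives weak equivalences $P\leftarrow LY\to P'$. The converse is clear.
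\end{proof}

\begin{remark}
Some hypothesis on $P$ is needed in corollary \ref{bijection}. Let $P$ be the free unitary operad on one binary operation $\mu$ of degree $0$, with $\varepsilon(\mu)=1$. Then $UP$ is free on $\mu$ and its opposite. The endomorphism of $UP$ that sends both to $\mu$ is augmented, but it is not $\Sigma_2$-equivariant on homology.
\end{remark}

\section{Application to $E_\infty$-operads and $\Gamma$-homology}

\subsection{A small $E_\infty$-operad}\label{koszul}

The operad $\Com$ is Koszul over any ring (\cite{F1}). So its shuffle operad has a resolution $K\to\Com$ whose generators of arity $k$ form a free module of rank $(k-1)!$, concentrated in degree $k-2$. Up to signs, this module is the dual $\Lie(k)^\vee$ of the arity $k$ part of the Lie operad.

\begin{corollary}\label{Einfty}
The unitary operad $LK$ is an $E_\infty$-operad: for each $k$, the complex $LK(k)$ is a resolution of $R$ by free $R[\Sigma_k]$-modules.
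\end{corollary}

\begin{proof}
By proposition \ref{tame} and theorem \ref{main}, $\varepsilon:LK\to\Com$ is a weak equivalence. The symmetric groups permute freely a basis of the generators $V^+$, and hence a basis of $\Fr(V^+)$.
\end{proof}

Thus, to map an $E_\infty$-operad into a unitary operad, it is enough to give $(k-1)!$ elements of degree $k-2$ in each arity $k$. They must satisfy the differential equations of $K$, and the binary one must have augmentation $1$, but they are subject to no equivariance condition.

\subsection{$\Gamma$-homology}

Let $t$ be the right $\Gamma$-module $t(I)=R^I$, on which partial maps act by composition and extension by zero. For a left $\Gamma$-module $F$, the groups $\Tor_*^\Gamma(t,F)$ are its $\Gamma$-homology. For $F(I)=M\otimes B^{\otimes I}$ they are the Robinson--Whitehouse $\Gamma$-homology of a flat commutative algebra $B$ with coefficients in a module $M$ (\cite{PR}).

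Robinson's bicomplex \cite{Ro} computes these groups from the bar constructions of the symmetric groups $\Sigma_k$ with coefficients in $\Lie(k)^\vee\otimes F([k])$. The next result dispenses with the bar constructions.

\begin{corollary}
Over any commutative ring, the $\Gamma$-homology of $F$ is the homology of the complex $C_K\otimes_\Or F$, which in degree $k-1$ is
$$\Lie(k)^\vee\otimes F([k]),\qquad k\geq1 .$$
\end{corollary}

\begin{proof}
Take a quasi-free unitary resolution $X\to\Com$ and a weak equivalence $K\to UX$. The map $T\to t$ that sends a subset to its characteristic function kills the image of $\delta$. So it defines a $\Gamma$-linear map $C_X\to t$.

This map is an isomorphism on $\cro_0$ and $\cro_1$. For $k\geq2$, $\cro_kt=0$ and $\cro_kC_X$ is acyclic by proposition \ref{tame}. Hence $C_X\to t$ is a quasi-isomorphism. By lemma \ref{omega}(2), $C_K$ is then a free resolution of $t$ over $\Or$. As $t$ is polynomial, theorem \ref{comparison} applies.
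\end{proof}

\section{Application to the formality of the little discs}

In this section $2\leq n<\infty$. For a shuffle operad $Z$, let $Z^{\leq r}$ be its quotient by the operations of arity $>r$. We say that $Z$ is \emph{formal in arities $\leq r$} if $Z^{\leq r}$ and $H_*(Z)^{\leq r}$ are weakly equivalent in $\Sh$. This notion does not involve the augmentation.

\subsection{The obstruction}

\begin{theorem}\label{nonformal}
Let $\mk$ be a field of characteristic $p>0$ and $r=(n-1)(p-1)+3$. The shuffle operad $UC_*(E_n;\mk)$ is not formal in arities $\leq r$.
\end{theorem}

\begin{proof}
Write $P=C_*(E_n;\mk)$ and $d=(n-1)(p-1)$, so that $H_i(P(p))=0$ for $i>d$. Let $K^r\subset K$ be the quasi-free suboperad spanned by the trees whose vertices have at most $r$ inputs.

Suppose that $UP$ is formal in arities $\leq r$. By \ref{resol}, the composite $K^r\to\Com\to(Ue_n)^{\leq r}$ gives a morphism $K^r\to(UP)^{\leq r}$. It sends the binary generator to a cycle with non-zero class in $H_0(P(2))=\mk$.

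The generators of $K^r$ and their differentials have arity at most $r$, so this morphism lifts to $g:K^r\to UP$. After multiplying arity $k$ by $\lambda^{k-1}$, for a suitable $\lambda\in\mk^\times$, we may assume that $g$ preserves the augmentations. By adjunction we obtain a morphism of unitary operads $LK^r\to P$.

The generators of $K$ of degree at most $r-2=d+1$ have arity at most $r$. Hence $LK^r$ and $LK$ coincide in degrees $\leq d+1$. Let $G\subset\Sigma_p$ be cyclic of order $p$. By corollary \ref{Einfty}, $W=LK(p)$ is a free resolution of $\mk$ over $\mk[G]$. We have thus constructed an equivariant chain map
$$f:W_{\leq d+1}\longrightarrow P(p)$$
that preserves the augmentations. Since $H_i(P(p))=0$ for $i\geq d+1$, it extends equivariantly to all of $W$.

The group $G$ acts freely on $E_n(p)$, so $P(p)$ is a complex of free $\mk[G]$-modules. Therefore there is an equivariant chain map $h:P(p)\to W$ that preserves the augmentations, and $hf$ is equivariantly homotopic to the identity. Taking coinvariants, we find that $H_*(G;\mk)$ is a retract of $H_*(E_n(p)/G;\mk)$. This is impossible: the former is non-zero in every degree, while $E_n(p)/G$ is a compact manifold with corners.
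\end{proof}

\subsection{Formality below the obstruction}

We use two known results.

The first is proved in \cite{BH} (it is the consequence of their theorem E stated in their introduction; for $n=2$ see also \cite{CH}). For each $\lambda\in\mathbb F_p^\times$, the dg operad $C_*(E_n;\mathbb F_p)$ has an automorphism, in the homotopy category, that acts on $H_{w(n-1)}$ as multiplication by $\lambda^w$.

The second is that $e_n$ is Koszul over any ring (see \cite{F2}). So $Ue_n$ has a resolution $K_n$, graded by weight, whose generators of arity $k$ and weight $w$ have degree $w(n-1)+k-2$. The generators of arity $2$ are the product and the bracket, and those of arity $3$ correspond to the quadratic relations.

\begin{proposition}\label{formal}
Let $\mk$ be a field of characteristic $p>0$ and $r=(n-1)(p-1)+2$. The shuffle operad $UC_*(E_n;\mk)$ is formal in arities $\leq r$.
\end{proposition}

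\begin{proof}
By extension of scalars we may take $\mk=\mathbb F_p$. The homology of each $E_n(k)$ is finite dimensional. Adjoining generators arity by arity, we obtain a weak equivalence $M\to UC_*(E_n;\mathbb F_p)$, with $M$ quasi-free and each $M(k)$ finite dimensional.

Let $\lambda$ be a generator of $\mathbb F_p^\times$, and represent the corresponding automorphism by an endomorphism $\varphi$ of $M$. For $\mu\in\mathbb F_p^\times$, let $M_\mu$ be the generalized eigenspace of $\varphi$. These are subcomplexes, and compositions send $M_\mu\otimes M_\nu$ to $M_{\mu\nu}$. The homology of $M_\mu$ is the sum of the parts of $e_n$ of weight $w$ with $\lambda^w=\mu$.

We construct a morphism $K_n\to M^{\leq r}$ that sends weight $w$ into $M_{\lambda^w}$, by induction on the arity $k\leq r$ of the generators. In arity $2$ we choose cycles that represent the product and the bracket. In arity $3$ there is no obstruction, because the quadratic relations hold in homology.

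For a generator of weight $w$ and arity $k\geq4$, the obstruction lies in
$$H_{w(n-1)+k-3}\bigl(M_{\lambda^w}(k)\bigr).$$
This group can be non-zero only if $k-3=j(n-1)$, with $j\geq1$ and $\lambda^j=1$. That forces $j\geq p-1$, and so $k>r$. Thus the construction goes through.

The induced morphism $K_n^{\leq r}\to M^{\leq r}$ is the identity on the classes of the product and the bracket, which generate $Ue_n$. So it is a weak equivalence.
\end{proof}

\subsection{Arbitrary coefficients}

Theorem \ref{nonformal} and proposition \ref{formal} prove the first part of theorem B. The second part is the following.

\begin{corollary}
Let $R$ be a non-zero commutative ring. The shuffle operad $UC_*(E_n;R)$ is formal if and only if $R$ contains $\mathbb Q$. More precisely, if it is formal in arities $\leq r$, then every prime $p$ with $(n-1)(p-1)+3\leq r$ is invertible in $R$.
\end{corollary}

\begin{proof}
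If $\mathbb Q\subset R$, formality follows by extension of scalars from formality over $\mathbb Q$ (\cite{K}, \cite{LV}, \cite{GNPR1}).

Suppose that the operad is formal in arities $\leq r$. By \ref{resol} there are weak equivalences
$$UC_*(E_n;R)^{\leq r}\longleftarrow Y\longrightarrow(Ue_n)^{\leq r},$$
with $Y$ quasi-free. All the complexes involved are $R$-free and bounded below, so these morphisms remain weak equivalences after any change of rings. If $p$ is not invertible in $R$, then $R$ maps to a field of characteristic $p$, and theorem \ref{nonformal} gives $r\leq(n-1)(p-1)+2$.
\end{proof}

\begin{remark}\label{planar}
The proof of theorem \ref{nonformal} shows that no morphism $\Com\to UC_*(E_n;\mk)$ of $\Ho\Sh$ is an isomorphism on $H_0$. For planar operads such a morphism does exist, because the planar operad of $\Com$ is the associative operad and $E_1$ maps to $E_n$. Correspondingly, the folding maps $\nabla$ of section 3 are not monotone, and theorem A has no planar analogue. Planar formality therefore needs a different obstruction.
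\end{remark}

\end{document}
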